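\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}

\title{\textbf{Degree Realization with Minimum Chromatic Index:\\ Simple Graphs \& Multigraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A degree sequence usually has many realizations, and these need not have the same chromatic index. We determine the smallest chromatic index among them, for simple graphs and, more generally, for multigraphs in which at most $\mu$ edges may join two vertices. We also give a polynomial time algorithm that constructs an optimal realization together with its edge coloring. For a given graph, computing the chromatic index is NP-hard.

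The minimum is the larger of two elementary lower bounds, the maximum degree and an odd-set bound. It can be computed in linear time, and it does not depend on $\mu$. In particular, a graphic sequence with largest term $\Delta$ and sum $2(\Delta t+\rho)$, where $0\le\rho<\Delta$, has a class~1 realization if and only if its terms beyond the $2t+1$ largest add up to at least $\rho$. Thus the degree sequence analogue of the Overfull Conjecture holds, and it needs no assumption on density.
\end{abstract}

\section{Introduction}

Let $d=(d_1,\ldots,d_n)$ be a non-increasing sequence of positive integers with sum $2m$. A \emph{$\mu$-graph} is a loopless multigraph in which at most $\mu$ edges join any two vertices, so the $1$-graphs are the simple graphs. The sequence $d$ is \emph{$\mu$-graphic} if it is the degree sequence of a $\mu$-graph, and such a $\mu$-graph is a \emph{realization} of $d$. For $\mu=1$ we say that $d$ is \emph{graphic}. Graphic sequences were characterized by Erd\H{o}s and Gallai~\cite{EG60}, and realizations can be built by the method of Havel~\cite{Havel55} and Hakimi~\cite{Hakimi62}. Chungphaisan~\cite{Chung74} treated general $\mu$.

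The \emph{chromatic index} $\chi'(G)$ is the least number of matchings that partition the edges of $G$. By Vizing's theorem~\cite{Vizing64}, a simple graph of maximum degree $\Delta$ has chromatic index $\Delta$ (\emph{class~1}) or $\Delta+1$ (\emph{class~2}). Telling the two classes apart is NP-complete~\cite{Holyer81}. Realizations of one sequence may fall in different classes. For example, $(2,2,2,2,2,2)$ is realized by a hexagon and by two triangles. On the other hand, every simple realization of $(4,4,4,4,4,1,1)$ is class~2. Its first five vertices span at least nine edges, and four matchings cover at most eight of them. This leads to the problem of computing
\[
\chi'_\mu(d)~=~\min\{\chi'(G)\mid G\text{ is a $\mu$-graph realizing }d\}
\]
and of finding a realization that attains it. In scheduling terms, team $i$ must play $d_i$ games, no two teams may meet more than $\mu$ times, and we choose the opponents so as to finish in the fewest rounds.

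The last example shows the standard obstruction to edge coloring. A set of $s$ vertices, with $s$ odd, is \emph{$k$-overfull} if it spans more than $k(s-1)/2$ edges. A multigraph with such a set has no $k$-edge-coloring. The Overfull Conjecture of Chetwynd and Hilton~\cite{CH86} asserts that a simple graph with $\Delta>n/3$ and no $\Delta$-overfull set is class~1. The Petersen graph shows that the assumption on $\Delta$ cannot be dropped.

\paragraph{Our results.}
We solve the problem for every $\mu$ and every $\mu$-graphic sequence. We prove that
\begin{equation}\label{eq:formula}
\chi'_\mu(d)~=~\max\left\{d_1,~\max_{\substack{3\le s\le n\\ s\text{ odd}}}\left\lceil\frac{\sum_{i\le s}d_i-\sum_{i>s}d_i}{s-1}\right\rceil\right\},
\end{equation}
where the inner maximum is omitted if $n=2$. An optimal realization and its coloring can be constructed in time polynomial in $m$. To our knowledge, $\chi'_\mu(d)$ had not been determined before, even for simple graphs.

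The right-hand side of~\eqref{eq:formula} does not involve $\mu$. When multiplicities are unrestricted, the formula is an exercise on the Gale--Ryser theorem, since each color only needs an even set of vertices, which may be paired arbitrarily. The content of the result is that restricting or forbidding parallel edges never costs an additional color, provided that $d$ can be realized at all.

We also show that for a given number $k\ge d_1$ of colors, a single inequality decides the question. If it fails, then one and the same set of vertices is $k$-overfull in every realization. If it holds, then some realization is $k$-edge-colorable.

The algorithm has three ingredients. First, a colored realization can always be changed so as to move a unit of degree from a vertex to a vertex of smaller degree. We may therefore replace $d$ by a less even sequence, which has about $k/\mu$ terms unless $m$ is large. Second, we add edges to a realization of this short sequence until about half of its vertices have the same maximum degree. The difficulty here is that the colored graph obtained at the end is a different realization, and it need not contain the edges that were added. We add only edges whose effect can be undone in \emph{every} realization. Third, the vertices of maximum degree are merged into one, the remaining edges are colored greedily, and the merged vertex is split again by rounding flows.

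\paragraph{Related work.}
Rao~\cite{Rao81} surveys the problem of deciding whether some realization of a sequence has a given property. For vertex coloring, the extremal values over all realizations were studied by Dvo\v{r}\'ak and Mohar~\cite{DM13} and by Bessy and Rautenbach~\cite{BR17}. Kundu~\cite{Kundu73} characterized the sequences that have a realization with a regular factor of given degree. Busch et al.~\cite{BFH12} studied realizations with several disjoint perfect matchings. In those problems the remaining edges need not be colored.

For individual graphs, Plantholt~\cite{Plantholt81} proved that a simple graph with $2\ell+1$ vertices and at most $2\ell^2$ edges is $2\ell$-edge-colorable. This theorem contains the case $\mu=1$ of our Lemma~\ref{lem:odd}. See Chen, Folz and Shan~\cite{CFS26} for recent work on the Overfull Conjecture in graphs and multigraphs. The Goldberg--Seymour Conjecture, proved by Chen, Jing and Zang~\cite{CJZ19}, states that a multigraph with no $k$-overfull set is $k$-edge-colorable whenever $k\ge\Delta+1$. In that range it is still necessary to find a realization with no overfull set, and the case $k=\Delta$ is not covered. We use none of these results.

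Two of our tools are adaptations of known ones. Lemma~\ref{lem:transfer} is an alternating path argument of the kind used to equalize color classes~\cite{FF69} and to equalize the degrees of partial triple systems~\cite{AHM80}. For uncolored simple graphs, Corollary~\ref{cor:dominate} is classical~\cite{RG79}. Lemma~\ref{lem:split} is an instance of the amalgamation method of Hilton~\cite{Hilton84} and Nash-Williams~\cite{NW87}; see also~\cite{Cruse74,BR12}. We prove both tools in the form that we need.

\section{Realization with $k$ Colors}\label{sec:real}

Throughout this section we fix $\mu\ge1$, a $\mu$-graphic sequence $d$, and an integer $k\ge d_1$. Write
\[
m=kt+\rho,\qquad 0\le\rho<k .
\]
Sequences are padded with zeros when necessary. We assume that
\begin{equation}\label{eq:tail}
\sum_{i>2t+1}d_i~\ge~\rho,
\end{equation}
and we construct a $k$-edge-colored realization of $d$. Section~\ref{sec:char} shows that~\eqref{eq:tail} is also necessary.

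A \emph{coloring} is a proper edge coloring with the colors $1,\ldots,k$. A sequence is \emph{colorable} if it is the degree sequence of a $\mu$-graph that has a coloring. For a multigraph $G$ we write $d(G)$ for its degree sequence, indexed by the vertices, $e(G)$ for its number of edges, and $G(x,y)$ for the number of edges joining $x$ and $y$. Note that $d(G)$ may be colorable even if $G$ itself has no coloring. Finally, let $\ell\ge0$ be the integer satisfying
\begin{equation}\label{eq:ell}
\mu(2\ell-1)~<~k~\le~\mu(2\ell+1).
\end{equation}

\subsection{Transfer Lemma}

\begin{lemma}[Transfer Lemma]\label{lem:transfer}
Let $G$ be a colored $\mu$-graph, and let $u,v$ be vertices with $\deg(u)>\deg(v)$. Then there is a colored $\mu$-graph on the same vertices in which the degree of $u$ is smaller by one, the degree of $v$ is larger by one, and the other degrees are unchanged.
\end{lemma}

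\begin{proof}
Form a digraph whose nodes are the $k$ colors and the vertices $w\notin\{u,v\}$. An edge $uw$ of color $c$ gives an arc $c\to w$, and an edge $vw$ of color $c$ gives an arc $w\to c$. Edges joining $u$ and $v$ give no arcs. Every color has in-degree and out-degree at most one. Summed over the colors, out-degree minus in-degree equals $\deg(u)-\deg(v)>0$.

Decompose the arcs into directed cycles and directed paths, where each path starts at a node whose out-degree exceeds its in-degree and ends at a node whose in-degree exceeds its out-degree. More paths start at colors than end at colors. Hence some path $P$ leads from a color $c_0$ to a vertex $w_0$. The color $c_0$ appears at $u$ and not at $v$, and $G(u,w_0)>G(v,w_0)$.

For every arc of $P$, move the corresponding edge from $u$ to $v$ or from $v$ to $u$, keeping its color and its other end. The colors at the vertices $w\notin\{u,v\}$ do not change. Each color inside $P$ still appears once at $u$ and once at $v$, and $c_0$ moves from $u$ to $v$. So the result is a coloring, with the required degrees. Each vertex inside $P$ keeps its multiplicities to $u$ and to $v$. The only multiplicity that grows is that of $vw_0$, and it becomes at most $G(u,w_0)\le\mu$.
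\end{proof}

A sequence $a$ \emph{dominates} $d$ if the two have the same sum and $\sum_{i\le j}a_i\ge\sum_{i\le j}d_i$ for every $j$.

\begin{corollary}\label{cor:dominate}
If a colorable sequence $a$ dominates $d$, then $d$ is colorable.
\end{corollary}

\begin{proof}
Suppose $a\ne d$. Let $i$ be the first index with $a_i\ne d_i$, and let $j$ be the first index with $a_j<d_j$. Then $i<j$ and $a_i>d_i\ge d_j>a_j$. By Lemma~\ref{lem:transfer} we may move a unit from $a_i$ to $a_j$. The new sequence is colorable, still dominates $d$, and is closer to $d$ in the $L_1$ norm. After at most $2m$ such moves we reach $d$.
\end{proof}

\subsection{Reduction to Flow}

Vertices of equal degree can be handled as a single vertex. Let $h\ge1$ and $K\ge0$ be integers. An \emph{$(h,K)$-outline} is a multigraph on a vertex set $W\cup\{*\}$, with loops allowed only at $*$, whose edges are labeled by the $k$ colors so that the following hold. A loop adds two to the degree.
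\begin{compactenum}[(O1)]
\item The edges at each vertex of $W$ have distinct colors, and at most $\mu$ edges join any two vertices of $W$.
\item The vertex $*$ has degree $hK$, and it has degree at most $h$ in each color.
\item At most $\mu h$ edges join $*$ to any vertex of $W$, and there are at most $\mu\binom h2$ loops.
\end{compactenum}

\begin{lemma}\label{lem:split}
Given an $(h,K)$-outline, there is a colored $\mu$-graph on $W$ and $h$ additional vertices, in which the vertices of $W$ have the same degrees as in the outline and the additional vertices have degree $K$.
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=1$ the outline has no loops and is itself the required graph. Let $h\ge2$, and consider the $hK$ edge ends at $*$. Partition them in two ways: by the color of the edge, and by the other endpoint of the edge, which is $*$ for a loop. We claim that there is a set $Y$ of $K$ ends such that
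\begin{equation}\label{eq:fair}
\lfloor |P|/h\rfloor~\le~|Y\cap P|~\le~\lceil |P|/h\rceil
\end{equation}
for every part $P$ of either partition. Build a network with a node for each part. Each end gives an arc of capacity one from its part in the first partition to its part in the second. The source is joined to the parts of the first partition, and the parts of the second are joined to the sink, by arcs with the lower and upper bounds in~\eqref{eq:fair}. Sending $1/h$ along the arc of every end gives a feasible flow of value $K$. Hence there is an integral feasible flow of value $K$, and it defines $Y$.

Move the ends in $Y$ from $*$ to a new vertex $u$. Then $u$ has degree $K$. It receives at most one end of each color, and in particular at most one end of each loop. It is joined to each vertex of $W$ by at most $\mu$ edges. We check that the result is an $(h-1,K)$-outline on $(W\cup\{u\})\cup\{*\}$. We have just verified (O1). The degree of $*$ is now $(h-1)K$, and a color of degree $h$ at $*$ has lost one end, so (O2) holds.

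If $x\le\mu h$ edges joined $*$ to $w\in W$, then at most $x-\lfloor x/h\rfloor\le\mu(h-1)$ remain. If there were $x\le\mu\binom h2$ loops, then at most $\lceil 2x/h\rceil\le\mu(h-1)$ edges join $u$ to $*$, and the number of loops left is at most
\[
x-\lfloor 2x/h\rfloor~\le~\mu\tbinom h2-\mu(h-1)~=~\mu\tbinom{h-1}2 .
\]
Here we used that $x-\lfloor x/h\rfloor$ and $x-\lfloor 2x/h\rfloor$ are non-decreasing in the integer $x$. So (O3) holds.
\end{proof}

This already settles the sequences with many edges.

\begin{lemma}\label{lem:long}
If $m\ge k(\ell+1)$, then $d$ is colorable.
\end{lemma}

\begin{proof}
Let $h=2t$. Since $t\ge\ell+1$, we have $k\le\mu(h-1)$ by~\eqref{eq:ell}. Take $W=\{x,y\}$. Each color $c\le\rho$ gets an edge from $x$ to $*$, an edge from $y$ to $*$, and $t-1$ loops. Every other color gets $t$ loops. There are at most $kt\le\mu\binom h2$ loops, and $\rho\le\mu h$, so this is an $(h,k)$-outline. By Lemma~\ref{lem:split}, the sequence consisting of $2t$ terms $k$ followed by two terms $\rho$ is colorable. This sequence dominates $d$. For prefixes of length at most $2t$ this follows from $d_1\le k$, and for length $2t+1$ it is~\eqref{eq:tail}. Now apply Corollary~\ref{cor:dominate}.
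\end{proof}

\subsection{Reduction to a Short Sequence}

We use the following extension of the Erd\H{o}s--Gallai theorem.

\begin{theorem}[Chungphaisan~\cite{Chung74}]\label{thm:chung}
A non-increasing sequence $a$ of non-negative integers with even sum is the degree sequence of a $\mu$-graph if and only if, for every $j\ge1$,
\[
\sigma_j(a)~:=~\mu j(j-1)+\sum_{i>j}\min\{\mu j,a_i\}-\sum_{i\le j}a_i~\ge~0 .
\]
\end{theorem}

We distinguish three types of $\mu$-graphs $G$ of maximum degree at most $k$.
\begin{compactenum}[(T1)]
\item $G$ has $2\ell+1$ vertices and $e(G)\le k\ell$.
\item $G$ has $2\ell+2$ vertices and $e(G-v)=k\ell$ for some vertex $v$.
\item $G$ has $2\ell+2$ vertices, $e(G-v)\le k\ell$ for every vertex $v$, and $k>2\ell\mu$.
\end{compactenum}

\begin{lemma}\label{lem:short}
If $m<k(\ell+1)$, then $d$ is dominated by the degree sequence of a $\mu$-graph of type (T1), (T2) or (T3).
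\end{lemma}

\begin{proof}
Let $\lambda=\max\{0,m-k\ell\}<k$. If $\lambda>0$, then $t=\ell$ and $\rho=\lambda$. So~\eqref{eq:tail} gives $\sum_{i>2\ell+1}d_i\ge\lambda$ in all cases. Set
\[
(N,b)=\begin{cases}(2\ell+1,\lambda),&k\le2\ell\mu,\\ (2\ell+2,0),&k>2\ell\mu.\end{cases}
\]
Then $N\ge2$ and $k\le\mu(N-1)$. Start with $(d_1,\ldots,d_N)$ and perform the following $\sum_{i>N}d_i-b$ times: add one to the leftmost smallest term. Call the result $(a_1,\ldots,a_N)$, and let $a_{N+1}=b$. The sequence $a=(a_1,\ldots,a_{N+1})$ dominates $d$, and its first $N$ terms are non-increasing. Let $L=a_N$, and call a position $i\le N$ \emph{raised} if $a_i>d_i$. A term is increased only when it is smallest, so $a_i\le L+1$ at every raised position.

The first $N$ terms add up to $2m-b$. This is less than $kN$: for even $N$ because $m<k(\ell+1)$, and for odd $N$ because $2m-\lambda\le2k\ell+\lambda$. Hence $L<k$, and all terms of $a$ are at most $k$.

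Next we show that $L\ge\lambda$. We may assume $\lambda>0$, so $2m=2k\ell+2\lambda$. If $N$ is odd, then $L\ge(2m-\lambda)-2\ell k=\lambda$. Let $N$ be even. If no position before $N$ is raised, then $L=\sum_{i\ge N}d_i\ge\lambda$. Otherwise $a_{N-1}\le L+1$, so $2m\le2\ell k+2L+1$, and again $L\ge\lambda$. In particular $a$ is non-increasing.

Suppose that $a$ violates the condition of Theorem~\ref{thm:chung}, and let $j$ be the least index with $\sigma_j(a)<0$. We rule out five cases in turn, each time assuming that the earlier ones do not hold.
\begin{compactenum}[{Case} 1:]
\item $j\ge N$. Then $\sum_{i\le j}a_i\le jk\le\mu j(j-1)$.
\item $L\ge\mu j$. Then $\sigma_j(a)\ge\mu j(j-1)+\mu j(N-j)-jk\ge0$.
\item $a_j\le\mu(j-1)$. Then $j\ge2$ and $\sigma_j(a)-\sigma_{j-1}(a)\ge2\mu(j-1)-2a_j\ge0$.
\item No position up to $j$ is raised. The raised terms and $b$ are at most $L+1\le\mu j$. Hence
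\[
\sum_{i>j}\min\{\mu j,a_i\}=\sum_{j<i\le N}\min\{\mu j,d_i\}+\sum_{i>N}d_i ,
\]
and $\sigma_j(a)\ge\sigma_j(d)\ge0$.
\item Some position up to $j$ is raised. Then $\mu(j-1)<a_j\le L+1\le\mu j$. Therefore
\[
\sigma_j(a)=\mu j(j-1)+\sum_{i>j}a_i-\sum_{i\le j}a_i ,
\]
which is even. Since $L\ge\mu(j-1)$ and $j<N$, the first two summands add up to at least $\mu(j-1)(N-1)+L$. Also $\sum_{i\le j}a_i\le(j-1)k+a_j\le\mu(j-1)(N-1)+L+1$. So $\sigma_j(a)\ge-1$, and by parity $\sigma_j(a)\ge0$.
\end{compactenum}
Every case contradicts the choice of $j$. Thus $a$ is realized by a $\mu$-graph $G$, from which we delete vertex $N+1$ if $b=0$. If $N$ is odd and $\lambda=0$, then $G$ has type (T1). If $N$ is odd and $\lambda>0$, then deleting vertex $N+1$ leaves $m-\lambda=k\ell$ edges, so $G$ has type (T2). If $N$ is even, then $e(G-v)\le m-L\le k\ell$ for every $v$, so $G$ has type (T3).
\end{proof}

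\subsection{Coloring a Short Sequence}

It remains to show that $d(G)$ is colorable whenever $G$ has one of the three types. Steps 1 and 2 describe modifications of $G$. They are applied to type (T1) in Step~3, and to type (T3) in Step~5.

In Steps 1 and 2, $G$ has $\nu$ vertices and is either of type (T1) with $\ell\ge1$ or of type (T3). Let
\[
K=\min\{k,\mu(\nu-1)\},\qquad r=\mu(\nu-1)-K .
\]
The degrees of $G$ are at most $K$. By~\eqref{eq:ell}, and by the assumption $k>2\ell\mu$ for type (T3),
\begin{equation}\label{eq:r}
0\le r<\mu .
\end{equation}
Let $H$ be the \emph{complement} of $G$, defined by $H(x,y)=\mu-G(x,y)$. A vertex is \emph{full} if its degree in $G$ is $K$, and \emph{deficient} otherwise. In $H$, the full vertices have degree $r$ and the deficient ones have larger degree. Let $U$ be the set of full vertices, and let $h=|U|$. List the deficient vertices as $W=\{w_1,\ldots,w_p\}$, in non-increasing order of their degrees in $G$, and let $z=w_p$. This notation is updated whenever $G$ changes.

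\step{Step 1: Make the degrees less even.}
The following two rules modify $H$, and thereby $G$.
\begin{compactenum}[(R1)]
\item If $i<j$, $v\notin\{w_i,w_j\}$, $H(v,w_i)>0$ and $H(v,w_j)<\mu$, then replace an edge $vw_i$ of $H$ by an edge $vw_j$.
\item If $p\ge2$, $H$ has an edge $uy$ with $u,y\in U$, and $H$ has an edge $w_1w$ with $w\in W$, then replace these two edges by $uz$ and $yw$. Here $w=z$ is allowed.
\end{compactenum}
We call $G$ \emph{stable} if neither rule applies.

\begin{observation}\label{obs:rules}
Each rule produces a $\mu$-graph $G'$ of maximum degree at most $K$, with $e(G')=e(G)$. No degree decreases by more than one, and the sum of the squared degrees increases. If $d(G')$ is colorable, then so is $d(G)$.
\end{observation}

\begin{proof}
Rule (R1) clearly keeps all multiplicities between $0$ and $\mu$. Rule (R2) does not change the degrees of $u$ and $y$ in $H$. These equal $r<\mu$, so the new multiplicities are at most $\mu$. In $G$, each rule adds one to the degree of a vertex $w_i$ and subtracts one from the degree of a vertex $w_j$ with $j>i$; for (R2) these are $w_1$ and $z$. No other degree changes. In $G'$ the degree of $w_i$ exceeds that of $w_j$, so Lemma~\ref{lem:transfer} undoes the change in any colored realization of $d(G')$.
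\end{proof}

\begin{lemma}\label{lem:structure}
If $G$ is stable and $p\ge2$, then the following hold.
\begin{compactenum}[(S1)]
\item Every edge of $H$ at a full vertex has $z$ as its other end.
\item Either $H(w_1,z)=\mu$, or all edges of $H$ at $w_1$ end at $z$. In both cases $H(w_1,z)>r$.
\item $H(w_i,z)=\mu$ for $1<i<p$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $u$ be full. Then $H(u,z)\le r<\mu$. Since (R1) does not apply, $u$ has no neighbor in $H$ among $w_1,\ldots,w_{p-1}$. The vertex $w_1$ has positive degree in $H$, so it has a neighbor in $H$, and this neighbor lies in $W$. Since (R2) does not apply, no edge of $H$ joins two full vertices. This proves (S1).

If $H$ has an edge $w_1w_i$ with $1<i<p$, then $H(w_1,z)=\mu$, as otherwise (R1) applies with $v=w_1$. If there is no such edge, then $H(w_1,z)$ is the degree of $w_1$ in $H$, which exceeds $r$. This proves (S2). In particular $H(z,w_1)>0$, and (S3) follows because (R1) does not apply with $v=z$.
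\end{proof}

\step{Step 2: Add an edge that can be taken back.}
\vspace{-\baselineskip}
\begin{lemma}\label{lem:grow}
If $G$ is stable and $p\ge2$, then one edge can be added to $G$ so that the result $G^+$ is a $\mu$-graph of maximum degree at most $K$, and $d(G)$ is colorable if $d(G^+)$ is.
\end{lemma}

\begin{proof}
The new edge will be an edge of $H$ with both ends in $W$, so $G^+$ is a $\mu$-graph of maximum degree at most $K$. Below, $F$ is an arbitrary colored realization of $d(G^+)$, and $U$ and $W$ refer to $G$.

Suppose first that all edges of $H$ at $w_1$ end at $z$. Add an edge $w_1z$. The degree of $w_1$ in $H$ was at most $\mu$, so its degree in the complement of $F$ is at most $\mu-1$. Hence $F$ has an edge $w_1z$. Deleting it gives a colored realization of $d(G)$.

Otherwise, by (S1), $H$ has an edge $w_1x$ with $x\in W\setminus\{z\}$. Add an edge $w_1x$. By (S1), $G$ has $\mu h$ edges between $x$ and $U$, so the degree of $x$ in $F$ exceeds $\mu h$. Hence $F$ has an edge $xy$ with $y\in W$. Delete it. If $y=w_1$, we have a colored realization of $d(G)$. If $y\ne w_1$, then the degrees differ from $d(G)$ only in that $w_1$ has degree $\deg_G(w_1)+1$ and $y$ has degree $\deg_G(y)-1$. Since $\deg_G(w_1)\ge\deg_G(y)$, Lemma~\ref{lem:transfer} corrects both.
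\end{proof}

\step{Step 3: Color the graphs of odd order.}
\vspace{-\baselineskip}
\begin{lemma}\label{lem:odd}
If $G$ has type (T1), then $d(G)$ is colorable.
\end{lemma}

\begin{proof}
For $\ell=0$ there are no edges, so let $\ell\ge1$. We first note that $e(G)<k\ell$ implies $p\ge2$. If $K=k$, then $\sum_v(k-\deg_G(v))=k(2\ell+1)-2e(G)>k$, so at least two vertices are deficient. If $K<k$, then $r=0$ and $e(G)<k\ell\le\mu\binom{2\ell+1}2$. So $H$ has an edge, and both of its ends are deficient.

Apply a rule of Step~1 whenever possible. When $G$ is stable and $e(G)<k\ell$, add an edge by Lemma~\ref{lem:grow}. Every operation preserves type (T1) and increases the sum of the squared degrees, so the process ends. By Observation~\ref{obs:rules} and Lemma~\ref{lem:grow}, we may therefore assume that $G$ is stable and $e(G)=k\ell$. We shall build an $(h,K)$-outline on $W\cup\{*\}$.

\medskip\noindent\emph{The number of deficient vertices.}
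Let $\theta=k-2\ell\mu$. Then $-\mu<\theta\le\mu$, $r=\max\{0,-\theta\}$, and
\[
e(H)=\mu\ell(2\ell+1)-k\ell=\ell(\mu-\theta).
\]
We claim that $p\le\ell+1$, so that $h=2\ell+1-p\ge\ell$. We may assume $p\ge2$. By Lemma~\ref{lem:structure}, counting the edges of $H$ at $z$ gives
\begin{equation}\label{eq:count}
\ell(\mu-\theta)~\ge~rh+\mu(p-2)+H(w_1,z)~>~r(2\ell+2-p)+\mu(p-2).
\end{equation}
If $\theta\le0$, then $r=-\theta$, and this reads $(\mu-r)\ell>(\mu-r)(p-2)$. If $\theta>0$, then $r=0$, and it gives $\mu\ell>\mu(p-2)$. In both cases $p\le\ell+1$.

Call $G$ \emph{extreme} if $p=\ell+1$ and $\theta>0$. In this case the $\ell-1$ pairs in (S3) account for $\mu(\ell-1)$ edges of $H$, and only $\mu-\ell\theta$ other edges remain. Thus, if $G$ is extreme, then
\begin{equation}\label{eq:extreme}
G(w_1,z)\ge\ell\theta,\qquad\text{and}\qquad G(x,y)\ge\ell\theta\ \text{ for all distinct }x,y\in W\setminus\{z\}.
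\end{equation}

\medskip\noindent\emph{Missing colors.}
We have $\sum_v(k-\deg_G(v))=k$. Hence the colors can be partitioned into sets $M_w$ of size $k-\deg_G(w)$, for $w\in W$, and a set $M_*$ of size $h(k-K)=h\max\{0,\theta\}$. We now color $G[W]$ so that the edges at each $w$ avoid $M_w$. There is nothing to do if $p\le1$, so let $p\ge2$.

By (S3), the only edges of $G[W]$ at $z$ are those joining $z$ to $w_1$. We color these first. The other $2\ell-1$ vertices of $G$ span at most $\mu(2\ell-1)(\ell-1)\le k(\ell-1)$ edges. So at least $k$ edges meet $\{w_1,z\}$, that is,
\[
G(w_1,z)~\le~\deg_G(w_1)+\deg_G(z)-k~=~k-|M_{w_1}|-|M_z| .
\]
Give the edges $w_1z$ distinct colors outside $M_{w_1}\cup M_z$, using the colors of $M_*$ first. If $p=\ell+1$, then every color of $M_*$ is used. Indeed, either $\theta\le0$ and $M_*$ is empty, or $G$ is extreme and $|M_*|=\ell\theta\le G(w_1,z)$ by~\eqref{eq:extreme}.

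Next take the pairs $x,y\in W\setminus\{z\}$ with $g=G(x,y)>0$ one at a time. By (S1), $x$ has $\mu h$ edges to $U$. So the colors that lie in $M_x$ or already appear at $x$ number at most $k-\mu h-g$, and the same holds for $y$. At least $2\mu h-k+2g$ colors are therefore available for the $g$ edges $xy$. This suffices if $g\ge k-2\mu h$. If $h\ge\ell+1$, then $k-2\mu h<0$. If $h=\ell$, then $k-2\mu h=\theta$, and either $\theta\le0$ or~\eqref{eq:extreme} gives $g\ge\theta$. So all of $G[W]$ can be colored.

\medskip\noindent\emph{The outline.}
Join each $w\in W$ to $*$ by one edge of each color that neither lies in $M_w$ nor appears at $w$ in $G[W]$. The number of these edges equals the number of edges of $G$ between $w$ and $U$, which is at most $\mu h$. In particular $w$ now has degree $\deg_G(w)$. For a color $c$, let $f_c$ be the number of its edges inside $W$, and let $\alpha_c$ be the number of its edges between $W$ and $*$. Define $\beta_c$ by
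\[
(\alpha_c,\beta_c)=\begin{cases}(p-1-2f_c,~h),&c\notin M_*,\\ (p-2f_c,~h-1),&c\in M_*.\end{cases}
\]
Since $p+h$ is odd, $\alpha_c$ and $\beta_c$ have the same parity. Moreover $\alpha_c\le\beta_c$. For $c\notin M_*$ this holds because $p-1\le\ell\le h$. For $c\in M_*$ and $p\le\ell$ it holds because $h-1\ge\ell$. For $c\in M_*$ and $p=\ell+1$ we have $f_c\ge1$, so $\alpha_c\le\ell-1=h-1$.

Add $(\beta_c-\alpha_c)/2$ loops of color $c$ at $*$. Then $*$ has degree $\beta_c\le h$ in color $c$, and its total degree is $hk-|M_*|=hK$. This is the sum of the degrees of $U$ in $G$, and $*$ has as many edges to $W$ as $U$ has. Hence the number of loops is $e(G[U])\le\mu\binom h2$. We have constructed an $(h,K)$-outline, and Lemma~\ref{lem:split} turns it into a colored realization of $d(G)$.
\end{proof}

\step{Step 4: Attach one more vertex.}
\vspace{-\baselineskip}
\begin{lemma}\label{lem:tight}
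If $G$ has type (T2), then $d(G)$ is colorable.
\end{lemma}

\begin{proof}
Let $e(G-v)=k\ell$. The graph $G-v$ has type (T1), so by Lemma~\ref{lem:odd} there is a colored realization $F$ of $d(G-v)$. It has $k\ell$ edges and $2\ell+1$ vertices, so each color is missing at exactly one vertex. A vertex $x$ misses $k-\deg_{G-v}(x)\ge G(x,v)$ colors. Join $x$ to $v$ by $G(x,v)$ edges with distinct colors that are missing at $x$. Different vertices miss disjoint sets of colors, so the edges at $v$ have distinct colors.
\end{proof}

\step{Step 5: Color the graphs of even order.}
\vspace{-\baselineskip}
\begin{lemma}\label{lem:even}
If $G$ has type (T3), then $d(G)$ is colorable.
\end{lemma}

\begin{proof}
Here $K=k$. Suppose that $G$ does not have type (T2), so that $e(G-v)\le k\ell-1$ for every $v$. Put $q=k(\ell+1)-e(G)$. Then $k-\deg_G(v)\le q-1$ for every $v$, so $q\ge1$. Since $\sum_v(k-\deg_G(v))=2q$, we have $p\ge2$.

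Hence we can apply a rule of Step~1 or, if $G$ is stable, add an edge by Lemma~\ref{lem:grow}. Either operation increases each $e(G-v)$ by at most one, so the new graph has type (T3). The sum of the squared degrees increases, so by repeating this we reach a graph of type (T2). Its degree sequence is colorable by Lemma~\ref{lem:tight}. By Observation~\ref{obs:rules} and Lemma~\ref{lem:grow}, so is the degree sequence that we started from.
\end{proof}

We now have the main result of this section.

\begin{theorem}\label{thm:main}
Let $d$ be $\mu$-graphic and let $k\ge d_1$. If~\eqref{eq:tail} holds, then $d$ is realized by a $k$-edge-colorable $\mu$-graph.
\end{theorem}

\begin{proof}
If $m\ge k(\ell+1)$, apply Lemma~\ref{lem:long}. Otherwise Lemma~\ref{lem:short} gives a sequence that dominates $d$. This sequence is colorable by Lemma~\ref{lem:odd}, \ref{lem:tight} or~\ref{lem:even}, and so $d$ is colorable by Corollary~\ref{cor:dominate}.
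\end{proof}

\section{An Erd\H{o}s--Gallai Type Characterization}\label{sec:char}

In this section we show that~\eqref{eq:tail} is necessary, derive~\eqref{eq:formula}, and bound the running time of the construction.

\subsection{The characterization}

\begin{theorem}\label{thm:char}
Let $d$ be a $\mu$-graphic sequence with sum $2m$, let $k\ge d_1$, and write $m=kt+\rho$ with $0\le\rho<k$. The following are equivalent.
\begin{compactenum}[(a)]
\item Some $\mu$-graph realizing $d$ is $k$-edge-colorable.
\item Some loopless multigraph realizing $d$ has no $k$-overfull set.
\item $\sum_{i\le s}d_i-\sum_{i>s}d_i\le k(s-1)$ for every odd $s$ with $3\le s\le n$.
\item $\sum_{i>2t+1}d_i\ge\rho$.
\end{compactenum}
Consequently, $\chi'_\mu(d)$ is given by~\eqref{eq:formula}.
\end{theorem}

\begin{proof}
A matching has at most $(s-1)/2$ edges inside a set of odd size $s$, so (a) implies (b).

Let $G$ be as in (b), and let $S=\{1,\ldots,s\}$ with $s$ odd. Then
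\[
\sum_{i\le s}d_i-\sum_{i>s}d_i~=~2e(G[S])-2e(G-S)~\le~k(s-1),
\]
so (b) implies (c).

Assume (c), and let $s=2t+1$. If $s>n$, then $2m\le kn\le2kt$, so $\rho=0$ and (d) holds. If $s\le n$, then $2m-2\sum_{i>s}d_i\le2kt$, which is (d). For $s\ge3$ this inequality is part of (c). For $s=1$ it says that $d_1\le\sum_{i>1}d_i$, which holds in every loopless multigraph.

Finally, (d) implies (a) by Theorem~\ref{thm:main}. Every realization needs at least $d_1$ colors, and the least $k\ge d_1$ satisfying (c) is the right-hand side of~\eqref{eq:formula}.
\end{proof}

For simple graphs we obtain the following dichotomy.

\begin{corollary}\label{cor:simple}
Let $d$ be graphic, and write $m=d_1t+\rho$ with $0\le\rho<d_1$. If $\sum_{i>2t+1}d_i\ge\rho$, then $d$ has a simple realization of class~1. Otherwise the vertices $1,\ldots,2t+1$ form a $d_1$-overfull set in every realization of $d$.
\end{corollary}

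\begin{proof}
The first statement is Theorem~\ref{thm:main} with $\mu=1$ and $k=d_1$. In the second case $\rho>0$, so $n\ge2t+1$. Fewer than $\rho$ edges meet the vertices beyond the first $2t+1$, and hence the first $2t+1$ vertices span more than $d_1t$ edges.
\end{proof}

A \emph{unigraph} is a simple graph that is determined up to isomorphism by its degree sequence. By Corollary~\ref{cor:simple}, a unigraph of maximum degree $\Delta$ is class~2 exactly when it has a $\Delta$-overfull set, whatever its density.

Requiring connectivity does not change the optimum either.

\begin{corollary}
If $d$ is $\mu$-graphic and $m\ge n-1$, then $\chi'_\mu(d)$ is attained by a connected $\mu$-graph.
\end{corollary}

\begin{proof}
Take an optimally colored realization with the fewest components, and suppose that it is disconnected. Since $m\ge n-1$, some edge $ab$ lies on a cycle, where two parallel edges count as a cycle. Let $xy$ be an edge of another component. Permute the colors in that component so that $xy$ has the color of $ab$. Replace these two edges by $ax$ and $by$, in the same color. The result is an optimally colored $\mu$-graph realizing $d$ with fewer components, a contradiction.
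\end{proof}

\subsection{Complexity analysis}

With prefix sums, formula~\eqref{eq:formula} is evaluated in $O(n)$ arithmetic operations. Let $k$ be its value, so $k\le m$. No multiplicity in a realization exceeds $d_1\le k$, so we may replace $\mu$ by $\min\{\mu,k\}$. This also covers multigraphs with unrestricted multiplicities. The construction of Section~\ref{sec:real} then consists of the following parts.
\begin{compactenum}
\item If $m<k(\ell+1)$, compute the sequence $a$ of Lemma~\ref{lem:short}, which has $O(k)$ terms. Find a $\mu$-graph realizing it. This is a degree-constrained subgraph problem in the complete $\mu$-graph, which is solvable in polynomial time by matching algorithms~\cite{LP86}.
\item Apply the operations of Steps 1 and 2, and record them. Each one increases the sum of the squared degrees, which is $O(k^3)$. So Steps 3 and 5 perform $O(k^3)$ operations each, and every operation is found by inspecting at most all quadruples of vertices.
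\item Build the outline of Lemma~\ref{lem:long} or Lemma~\ref{lem:odd}, and split it. This takes $O(m)$ flow computations, in networks of size polynomial in $m$.
\item Undo the recorded operations in reverse order, attaching the vertex of Step~4 at the point where it was set aside. Each operation is undone by at most one edge deletion and at most one application of Lemma~\ref{lem:transfer}, which is a path search.
\item Return to $d$ by at most $2m$ further applications of Lemma~\ref{lem:transfer}, as in Corollary~\ref{cor:dominate}.
\end{compactenum}
Each part takes time polynomial in $m$, the number of edges in the output.

\begin{theorem}
Given $\mu$ and a $\mu$-graphic sequence $d$, the value $\chi'_\mu(d)$ can be computed with $O(n)$ arithmetic operations. A $\mu$-graph realizing $d$, together with a proper edge coloring that uses $\chi'_\mu(d)$ colors, can be constructed in time polynomial in $m$. For simple graphs this time is polynomial in $n$.
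\end{theorem}

\begin{thebibliography}{99}

\bibitem{AHM80}
L.~D. Andersen, A.~J.~W. Hilton, and E.~Mendelsohn.
Embedding partial Steiner triple systems.
\emph{Proc. London Math. Soc.}, 41:557--576, 1980.

\bibitem{BR12}
M.~A. Bahmanian and C.~A. Rodger.
Multiply balanced edge colorings of multigraphs.
\emph{J. Graph Theory}, 70:297--317, 2012.

\bibitem{BR17}
S.~Bessy and D.~Rautenbach.
Extremal values of the chromatic number for a given degree sequence.
arXiv:1609.08919, 2016.

\bibitem{BFH12}
A.~H. Busch, M.~J. Ferrara, S.~G. Hartke, M.~S. Jacobson, H.~Kaul, and D.~B. West.
Packing of graphic $n$-tuples.
\emph{J. Graph Theory}, 70:29--39, 2012.

\bibitem{CFS26}
G.~Chen, F.~Folz, and S.~Shan.
Sharp bounds for the Overfull Conjecture in graphs and multigraphs.
arXiv:2611.32763, 2026.

\bibitem{CJZ19}
G.~Chen, G.~Jing, and W.~Zang.
Proof of the Goldberg--Seymour Conjecture on edge-colorings of multigraphs.
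arXiv:1901.10316, 2019.

\bibitem{CH86}
A.~G. Chetwynd and A.~J.~W. Hilton.
Star multigraphs with three vertices of maximum degree.
\emph{Math. Proc. Cambridge Philos. Soc.}, 100:303--317, 1986.

\bibitem{Chung74}
V.~Chungphaisan.
Conditions for sequences to be $r$-graphic.
\emph{Discrete Math.}, 7:31--39, 1974.

\bibitem{Cruse74}
A.~B. Cruse.
On embedding incomplete symmetric Latin squares.
\emph{J. Combin. Theory Ser. A}, 16:18--22, 1974.

\bibitem{DM13}
Z.~Dvo\v{r}\'ak and B.~Mohar.
Chromatic number and complete graph substructures for degree sequences.
\emph{Combinatorica}, 33:513--529, 2013.

\bibitem{EG60}
P.~Erd\H{o}s and T.~Gallai.
Graphs with prescribed degrees of vertices (in Hungarian).
\emph{Mat. Lapok}, 11:264--274, 1960.

\bibitem{FF69}
J.~Folkman and D.~R. Fulkerson.
Edge colorings in bipartite graphs.
In \emph{Combinatorial Mathematics and Its Applications}, pages 561--577. Univ. of North Carolina Press, 1969.

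\bibitem{Hakimi62}
S.~L. Hakimi.
On realizability of a set of integers as degrees of the vertices of a linear graph. I.
\emph{J. Soc. Indust. Appl. Math.}, 10:496--506, 1962.

\bibitem{Havel55}
V.~Havel.
A remark on the existence of finite graphs (in Czech).
\emph{\v{C}asopis P\v{e}st. Mat.}, 80:477--480, 1955.

\bibitem{Hilton84}
A.~J.~W. Hilton.
Hamiltonian decompositions of complete graphs.
\emph{J. Combin. Theory Ser. B}, 36:125--134, 1984.

\bibitem{Holyer81}
I.~Holyer.
The NP-completeness of edge-coloring.
\emph{SIAM J. Comput.}, 10:718--720, 1981.

\bibitem{Kundu73}
S.~Kundu.
The $k$-factor conjecture is true.
\emph{Discrete Math.}, 6:367--376, 1973.

\bibitem{LP86}
L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}.
North-Holland, 1986.

\bibitem{NW87}
C.~St.~J.~A. Nash-Williams.
Amalgamations of almost regular edge-colourings of simple graphs.
\emph{J. Combin. Theory Ser. B}, 43:322--342, 1987.

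\bibitem{Plantholt81}
M.~Plantholt.
The chromatic index of graphs with a spanning star.
\emph{J. Graph Theory}, 5:45--53, 1981.

\bibitem{Rao81}
S.~B. Rao.
A survey of the theory of potentially $P$-graphic and forcibly $P$-graphic degree sequences.
In \emph{Combinatorics and Graph Theory}, Lecture Notes in Math. 885, pages 417--440. Springer, 1981.

\bibitem{RG79}
E.~Ruch and I.~Gutman.
The branching extent of graphs.
\emph{J. Combin. Inform. System Sci.}, 4:285--295, 1979.

\bibitem{Vizing64}
V.~G. Vizing.
On an estimate of the chromatic class of a $p$-graph (in Russian).
\emph{Diskret. Analiz}, 3:25--30, 1964.

\end{thebibliography}

\end{document}
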